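# A short proof that generic degenerate random perturbations have absolutely continuous stationary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yarmola proved that all stationary measures of a generic rank $k$ random perturbation of $f$ are absolutely continuous, when $f$ is a hyperbolic toral automorphism or an Anosov diffeomorphism with codimension one stable manifolds. We prove this by a dimension count that uses no invariant foliation. The proof applies to every $C^2$ diffeomorphism with finitely many points of period less than twice the dimension, and so to every Anosov diffeomorphism. For a fixed noise size it gives an open dense set of perturbations. We also give short proofs of Yarmola's explicit criteria for absolute continuity.

## 1. Setting and results

Let $M$ be a closed connected smooth Riemannian manifold of dimension $n$, with volume $m$, and let $f$ be a $C^2$ diffeomorphism of $M$. For $k\ge1$, let $\mathcal V_k$ be the space of tuples $V=(V_1,\dots,V_k)$ of pointwise linearly independent $C^2$ unit vector fields, with the $C^2$ topology. It is an open subset of a complete metric space, hence a Baire space.

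Let $\phi^i$ be the flow of $V_i$. Given a noise size $\epsilon=(\epsilon_1,\dots,\epsilon_k)$ with all $\epsilon_i>0$, put
$$B=\prod_{i=1}^k[-\epsilon_i,\epsilon_i],\qquad F_t=\phi^k_{t_k}\circ\dots\circ\phi^1_{t_1}\circ f,\qquad I(x)=\{F_t(x):t\in B\}.$$
The *rank $k$ perturbation* of $f$ is the Markov chain that jumps from $x$ to $F_t(x)$, with $t$ uniform in $B$. Write $P$ for its kernel. A probability measure $\mu$ is *stationary* if $\mu P=\mu$. Such measures exist by the Krylov–Bogolyubov argument.

For a vector field $X$, denote its pull-back under $f^j$ by
$$X^{(j)}(x)=(Df^j_x)^{-1}X(f^jx).$$
Define
$$R=\{x\in M:\ \text{the vectors }V_i^{(j)}(x),\ 1\le i\le k,\ j\ge1,\text{ span }T_xM\}.$$
This set is open, and $f^{-1}R\subset R$. In the notation of [Y1] it is $\{x:n_0(x)<\infty\}$.

### The main theorem

**Theorem A.** *Suppose that the closed set*
$$\Pi=\{x: f^jx=x\text{ for some }1\le j<2n\}$$
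*contains no arc. Then:*

1. *For a residual set of $V\in\mathcal V_k$ and every $\epsilon$, all stationary measures are absolutely continuous with respect to $m$.*
2. *For each fixed $\epsilon$, the same conclusion holds on an open dense subset of $\mathcal V_k$.*

If $f$ is Anosov, then $Df^j_x-\mathrm{Id}$ is invertible at each fixed point $x$ of $f^j$. These fixed points are therefore isolated, and $\Pi$ is finite. So Theorem A contains the genericity theorems of Yarmola [Y1, Theorems 5, 6, 11 and 12].

### The explicit criteria

Yarmola deduces genericity from two sufficient conditions. We do not need them for Theorem A, but we prove them too.

The perturbation has a *tangential coincidence* with a foliation if some $I(x)$ contains an embedded $k$-dimensional disc that lies in a single leaf. For $k=1$, this means that an integral arc of $V_1$ lies in a leaf.

Let $A\in GL_n(\mathbb Z)$ be hyperbolic, with stable subspace $E^s$. Call a subspace $W\subsetneq\mathbb R^n$ *periodic* if it is spanned by rational vectors and $A^rW=W$ for some $r\ge1$. These subspaces correspond to the proper subtori invariant under a power of $A$. Let $\mathcal F_W$ be the linear foliation of $\mathbb T^n$ with direction $W+E^s$. We allow $W=0$, which gives the stable foliation.

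**Theorem B** ([Y1, Theorems 3, 4, 9 and 10]). *Suppose that $R\ne\emptyset$ and that one of the following holds.*

1. *$f$ is the automorphism of $\mathbb T^n$ induced by a hyperbolic matrix $A$, and there is no tangential coincidence with $\mathcal F_W$ for any periodic $W$.*
2. *$f$ is Anosov with codimension one stable manifolds, and there is no tangential coincidence with the stable foliation.*

*Then every $I(x)$ meets $R$, and all stationary measures are absolutely continuous.*

Some condition on the noise is necessary. There is a rank one perturbation of the cat map whose only stationary measure is singular [Y2].

### Previous work and what is new

The only earlier proof of Yarmola's theorems that I know is the one in [Y1]. It studies the set $S$ of points from which the chain cannot reach $R$, in three stages.

* It takes limits of iterated arcs to find unstable segments in $S$.
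* It then uses Franks's theorem on invariant sets containing arcs [F] and an analysis of invariant subtori, or transitivity in codimension one, to obtain Theorem B.
* It removes tangential coincidences by a flow-box perturbation suggested by Pugh, and passes from density to residuality by a semicontinuity argument.

Our proof of genericity replaces all three stages by one dimension count, Lemma 2. The idea is that generically the complement of $R$ lies in $\Pi$, and so it is too small to contain any $I(x)$. Section 2 is the whole proof. The extension beyond Yarmola's two classes of maps and the open dense conclusion are, as far as I know, new.

Section 3 is independent of Lemma 2. It proves the toral criterion by a pigeonhole argument and one integration by parts, without Franks's theorem or limits of arcs. For related results on orbits of curves, see [M] and [EM]. The only results we quote from hyperbolic dynamics are the stable manifold theorem and transitivity in codimension one. Both are also used in [Y1], and we use them only for Theorem B(2).

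Lemma 1 is Yarmola's general criterion [Y1, Theorems 2 and 8]. We prove it by the standard submersion argument; compare [BH]. Rank conditions on pulled-back vector fields are classical in discrete-time control theory [JS]. The count in Lemma 2 is adapted from the proofs of generic observability and of the delay embedding theorem [A, T, SYC], with vector fields in place of differentials of observables.

## 2. Proof of Theorem A

**Lemma 1.** *Suppose that every point of $M$ is sent into $R$ by some finite composition of maps $F_t$, $t\in B$. This holds in particular if every $I(x)$ meets $R$. Then every stationary measure is absolutely continuous.*

*Proof.* Let $\mu=\mu_a+\mu_s$ be the Lebesgue decomposition of a stationary measure. Since each $F_t$ is a diffeomorphism, $\mu_aP$ is absolutely continuous. As $\mu_aP\le\mu P=\mu$, we get $\mu_aP\le\mu_a$. The two sides have the same mass, so they are equal. Hence $\mu_sP=\mu_s$.

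Let $Z$ be an $m$-null Borel set carrying $\mu_s$. Then
$$\int\sum_{l\ge1}P^l(x,M\setminus Z)\,d\mu_s(x)=0.$$
We show that the integrand is positive everywhere, which gives $\mu_s=0$.

Given $x$, choose $t^1,\dots,t^r\in B$ with $z=F_{t^r}\circ\dots\circ F_{t^1}(x)\in R$. Choose $l$ such that the vectors $V_i^{(j)}(z)$ with $j\le l$ span $T_zM$. Consider the map
$$G(s^1,\dots,s^{r+l})=F_{s^{r+l}}\circ\dots\circ F_{s^1}(x).$$
At $(t^1,\dots,t^r,0,\dots,0)$, its derivative in the $i$th coordinate of $s^{r+j}$ is
$$Df^{l-j}_{f^jz}V_i(f^jz)=Df^l_z\,V_i^{(j)}(z).$$
These vectors span $T_{f^lz}M$. So $G$ is a submersion near that point, and hence on some open ball inside $B^{r+l}$. The preimage of a null set under a submersion is null. Therefore $P^{r+l}(x,M\setminus Z)>0$. ∎

**Lemma 2.** *Let $K\subset M\setminus\Pi$ be compact. The $C^2$ vector fields $X$ such that $X^{(1)}(x),\dots,X^{(2n)}(x)$ span $T_xM$ for every $x\in K$ form an open dense set.*

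*Proof.* Openness follows from compactness of $K$. To prove density, fix a field $X$. For a unit covector $\xi$ at a point $x$, define a linear map from $C^2$ vector fields to $\mathbb R^{2n}$ by
$$\Lambda_\xi Y=\big(\xi(Y^{(1)}(x)),\dots,\xi(Y^{(2n)}(x))\big).$$
We need $Y$ close to $X$ such that $\Lambda_\xi Y\neq0$ for all unit covectors $\xi$ over $K$.

If $x\in K$, the points $fx,\dots,f^{2n}x$ are distinct. The values of $Y$ at these points can be prescribed freely, so $\Lambda_\xi$ is onto. It is then onto on the span of finitely many fields, and this remains true for nearby $\xi$. By compactness, there are a finite-dimensional space $H$ of vector fields containing $X$, and an open set $\Sigma$ of unit covectors containing all those over $K$, such that $\Lambda_\xi(H)=\mathbb R^{2n}$ for all $\xi\in\Sigma$. Thus
$$\Sigma\times H\to\mathbb R^{2n},\qquad(\xi,Y)\mapsto\Lambda_\xi Y$$
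is a submersion. It is $C^1$ because $f$ is $C^2$.

Since $\dim\Sigma=2n-1$, the zero set of this map is a $C^1$ manifold of dimension $\dim H-1$. Its projection to $H$ therefore has Lebesgue measure zero. Choose $Y\in H$ close to $X$ and outside this projection. ∎

*Proof of Theorem A.* Write $M\setminus\Pi$ as a countable union of compact sets $K_r$. Let $\mathcal O_r\subset\mathcal V_k$ be the open set of tuples whose first field has the property in Lemma 2 on $K_r$.

The set $\mathcal O_r$ is dense. Indeed, approximate $V_1$ by a field $Y$ from Lemma 2, and replace $V_1$ by $Y/|Y|$. The normalization only rescales each $Y^{(j)}(x)$, and pointwise independence of the tuple is an open condition.

For $V\in\bigcap_r\mathcal O_r$ we have $M\setminus R\subset\Pi$. For every $\epsilon$, each $I(x)$ contains an integral arc of $V_1$, while $\Pi$ contains no arc. So each $I(x)$ meets $R$, and Lemma 1 gives part (1).

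For part (2), fix $\epsilon$. We have just shown that the condition "every $I(x)$ meets $R$" is dense. It is also open. If $F_t(x)\in R$, then some $n$ of the vectors $V_i^{(j)}(F_t(x))$ are independent. With $t$ fixed, they remain independent for all nearby pairs $(V,x)$. Compactness of $M$ finishes the proof. ∎

## 3. Proof of Theorem B

Fix $x\in M$ and put $\gamma(t)=F_t(x)$. This map is $C^2$, and its partial derivatives at $0$ are the independent vectors $V_i(fx)$. So it embeds a small open ball $\Omega\subset B$ centred at $0$. By hypothesis, no nonempty open subset of $\Omega$ is mapped into a leaf of one of the foliations in question.

We shall show that
$$\bigcup_{j\ge0}f^j\gamma(\Omega)\ \text{ is dense in }M.\tag{$*$}$$
This union then meets the nonempty open set $R$. Since $f^{-1}R\subset R$, the set $I(x)$ meets $R$, and Lemma 1 completes the proof.

### 3.1. Toral automorphisms

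**Lemma 3.** *Suppose that $v\in\mathbb R^n$ lies in no $W+E^s$ with $W$ periodic. Then for every $q\in\mathbb Z^n\setminus\{0\}$ and every $C>0$, the set $\{j\ge0:|q\cdot A^jv|\le C\}$ has density zero.*

*Proof.* Suppose not. Then there is a proper rational subspace $W$, for instance $q^\perp$, such that $A^jv$ is bounded modulo $W$ for $j$ in some set $J$ of positive upper density. Choose such a pair $(W,J)$ with $\dim W$ minimal.

Let $\delta$ be the upper density of $J$. As in the Poincaré recurrence theorem, $J\cap(J-r)$ has positive upper density for some $r\ge1$. Otherwise a union of $h$ translates of $J$ would have upper density $h\delta$, which is impossible for $h>1/\delta$.

For $j\in J\cap(J-r)$, the vectors $A^jv$ are bounded modulo $W$ and modulo $A^{-r}W$. They are therefore bounded modulo the rational subspace $W\cap A^{-r}W$. Minimality gives $A^rW=W$.

The map induced by $A^r$ on $\mathbb R^n/W$ is hyperbolic, and every vector outside its stable space $(W+E^s)/W$ tends to infinity under iteration. Some residue class $s$ modulo $r$ contains infinitely many elements of $J$. Hence $A^sv\in W+E^s$, that is, $v\in A^{-s}W+E^s$. Since $A^{-s}W$ is periodic, this is a contradiction. ∎

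*Proof of $(*)$ in case (1).* We use Weyl's method of testing against characters. Lift $\gamma$ to $\mathbb R^n$. Shrink $\Omega$ to an open ball for which the affine hull of $\gamma(\Omega)$ has the least possible dimension, and let $L$ be the direction of that hull. This has two consequences.

* For each nonzero linear form $\eta$ on $L$, we have $\eta\circ D\gamma(t)\ne0$ on an open dense set of $t\in\Omega$. Otherwise some smaller ball would have a smaller hull.
* By hypothesis, $L$ is contained in none of the countably many spaces $W+E^s$ with $W$ periodic. So some $v\in L$ lies in none of them.

Let $U\subset\mathbb T^n$ be nonempty and open. By the Weierstrass approximation theorem there is a real trigonometric polynomial
$$p(y)=a_0+\sum_{q\in Q}a_qe^{2\pi \mathrm i\,q\cdot y},\qquad Q\subset\mathbb Z^n\setminus\{0\}\text{ finite},$$
with $a_0>0$ and $p<0$ outside $U$.

Let $\xi_{q,j}$ be the linear form $w\mapsto q\cdot A^jw$ on $L$. A finite union of sets of density zero has density zero. So Lemma 3, applied to $v$, gives a sequence of times $j$ along which $\|\xi_{q,j}\|\to\infty$ for all $q\in Q$ simultaneously. Pass to a subsequence along which
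$$\xi_{q,j}/\|\xi_{q,j}\|\to\eta_q\ne0\qquad(q\in Q).$$

Choose $t_0\in\Omega$ at which all the forms $\eta_q\circ D\gamma(t_0)$ are nonzero, and choose $u\in\mathbb R^k$ outside their kernels. After scaling $u$ down, the curve $c(s)=\gamma(t_0+su)$, $0\le s\le1$, lies in $\gamma(\Omega)$ and satisfies $\eta_q(c'(s))\ne0$ for all $s$ and all $q\in Q$.

Fix $q\in Q$ and put $\theta(s)=q\cdot A^jc(s)$. Since $c'$ and $c''$ take values in $L$, there are constants $a,b>0$ such that
$$|\theta'|\ge a\|\xi_{q,j}\|,\qquad|\theta''|\le b\|\xi_{q,j}\|$$
on $[0,1]$ for all large $j$ in our sequence. Integration by parts gives
$$2\pi \mathrm i\int_0^1e^{2\pi \mathrm i\theta}\,ds=\left[\frac{e^{2\pi \mathrm i\theta}}{\theta'}\right]_0^1+\int_0^1e^{2\pi \mathrm i\theta}\frac{\theta''}{(\theta')^2}\,ds=O\big(\|\xi_{q,j}\|^{-1}\big).$$
Hence $\int_0^1p(A^jc(s))\,ds\to a_0>0$. Since $p<0$ outside $U$, some point $A^jc(s)$ projects into $U$. ∎

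### 3.2. Codimension one

We use two classical facts about an Anosov diffeomorphism of a closed connected manifold.

* **Stable manifold theorem** (see [KH]). The stable leaf of $z$ is $\{w:d(f^jz,f^jw)\to0\}$. The local leaves are discs tangent to the stable bundle $E^s$, and they depend continuously on $z$ in the $C^1$ topology.
* **Transitivity** (Newhouse [N], with the spectral decomposition). If $E^s$ has codimension one, then $f$ is topologically transitive. Thus the points $z$ with $\omega(z)=M$ are dense.

*Proof of $(*)$ in case (2).* Suppose that $D\gamma$ took values in $E^s$ throughout $\Omega$. Then the image under $f^j\circ\gamma$ of any segment in $\Omega$ would have length tending to zero. So $\gamma(\Omega)$ would lie in one stable leaf, contrary to the hypothesis.

Hence $\gamma(\Omega)$ contains an arc transverse to $E^s$. Since the leaves have codimension one, this arc meets the local stable leaf of every point $z$ close enough to its midpoint. Choose such a $z$ with $\omega(z)=M$. The intersection point $w\in\gamma(\Omega)$ has $\omega(w)=\omega(z)=M$. ∎

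## 4. Remarks

**Nonuniform noise.** Both theorems hold if $t$ is drawn with a jointly Borel density $\rho(x,t)$, provided the support of each measure $\rho(x,t)\,dt$ contains $B$. The law of $t$ enters only in Lemma 1. The kernel still preserves absolute continuity, by Fubini's theorem. The law of $(s^1,\dots,s^l)$ is still absolutely continuous and gives positive mass to every ball in $B^l$. Nothing else was used. This covers the nonuniform distributions of [Y1, §5.2]. We do not discuss the informal suggestion there about discs not generated by vector fields.

**Some condition on $f$ is needed in Theorem A.** Take $f=\mathrm{id}$ on $\mathbb T^2$ and a unit vector field with a hyperbolic closed orbit. Normalized arc length on that orbit is a singular stationary measure, and the orbit persists when the field is perturbed.
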